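# Optimal constants for Chebyshev moment matching in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musco, Musco, Rosenblatt and Singh proved that two distributions on $[-1,1]$ whose first $k$ Chebyshev moments have weighted error $\Gamma$ satisfy $W_1\le 36/k+\Gamma$. On $[-1,1]^d$ their first term is $36d/k$. We show that the optimal first term is asymptotically $\pi\sqrt d/(k+1)$, uniformly in $d$, for both $W_1$ and the stronger metric $W_2$. We also find the optimal coefficient of $\Gamma$. The main tool is an explicit coupling of any two measures with the same low moments. On the torus it is exactly optimal, and it gives the exact multivariate Favard–Korneichuk constant. Finally, we prove that the maximum likelihood estimator for populations of parameters is minimax rate-optimal for every number of trials.

## 1. Previous work and new results

Let $p,q$ be probability measures on $[-1,1]^d$, and let $W_1\le W_2$ be the Euclidean Wasserstein distances. Fix $k\ge1$ and put $\Lambda=\{-k,\dots,k\}^d\setminus\{0\}$. Define

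$$\Delta_K=\int\prod_{a=1}^dT_{|K_a|}(x_a)\,d(p-q),\qquad \Gamma^2=\frac12\sum_{K\in\Lambda}\frac{\Delta_K^2}{|K|^2},\qquad D^2=\sum_{K\in\Lambda}\Delta_K^2 .$$

For $d=1$ this gives $\Gamma^2=\sum_{j=1}^k\Delta_j^2/j^2$, as in [1]. Let $m$ be the uniform probability measure on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. The letters $C,c$ denote positive absolute constants.

### Best previous results

In this notation, the main theorem of [1] and its multivariate extension state
$$W_1(p,q)\le \frac{36d}{k}+\sqrt d\,\Gamma .$$
For $d=1$, the authors suggest that $36$ can be lowered to $2\pi$ or further. Recent work [2] still uses $36$. Shah, Urschel and West [3] determine the constants for the classical positive kernels in one dimension. For $d=1$ and $\Gamma=0$, the asymptotic $W_1$ constant $\pi$ is dual to classical theorems of Favard, Akhiezer–Krein and Nikol'skii (see [4, 5]).

In higher dimensions, the torus inequality of Borda and Cuenin [6, Theorem 1], which builds on work of Bobkov and Ledoux, transfers to the cube as
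$$W_1(p,q)\le\frac{4\sqrt2\,\pi\sqrt d}{k-1}+\sqrt2\,\Gamma .$$
Their $W_2$ version assumes a lower bound on one of the densities. Smoothing with a Fejér–Korovkin kernel, in the spirit of Yudin [7], lowers the first term to about $2\pi\sqrt d/k$. These arguments smooth both measures, and so pay the smoothing cost twice. To my knowledge, the optimal constant was not known for any $d\ge2$.

### Results

Put
$$\varepsilon=2\sqrt d\,\sin\frac{\pi}{2(k+1)}<\frac{\pi\sqrt d}{k+1},\qquad A_d=\Big(2\int\max_a\sin^2\theta_a\,dm\Big)^{1/2}.$$
Thus $A_1=1$, and $A_d<\sqrt2$ for all $d$.

**Theorem 1.** For all $d,k\ge1$ and all $p,q$:

**(a)** $W_1(p,q)\le\big(1+\min\{1,D/2\}\big)\,\varepsilon+A_d\Gamma$. In particular,
$$W_1\le\varepsilon+4d\,\Gamma\qquad\text{and}\qquad W_1\le2\varepsilon+A_d\Gamma .$$

**(b)** $W_2(p,q)^2\le\varepsilon^2+3dD$, and $W_2(p,q)\le2\varepsilon+(2A_d\sqrt d\,\Gamma)^{1/2}$. In particular, equal moments imply $W_2\le\varepsilon$.

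The constants are optimal in the following sense.

**(c)** For all $d,k$ there are $p,q$ with $\Gamma=D=0$ and $W_1\ge(1-Ck^{-1/2})\varepsilon$.

**(d)** Fix $d$. If $W_1\le\delta_k+A\Gamma$ holds for all $k,p,q$, where $\delta_k\to0$, then $A\ge A_d$.

In dimension one, both optimal constants hold together, and the bound is asymptotically exact at every noise level up to $1$.

**Theorem 2.** For $d=1$,
$$W_1(p,q)\le\frac{\pi}{k+1}+\Gamma .$$
For every $k$ and every $\gamma\in[0,1]$, there are $p,q$ with $\Gamma=\gamma$ and $W_1\ge(1-Ck^{-1/8})\big(\frac\pi{k+1}+\gamma\big)$.

The upper bound in Theorem 2 simply combines the argument of [1] with Favard's classical multipliers. Theorem 1 needs a new idea, which is Theorem 3 below. For $d\ge2$, I do not know whether the two optimal constants hold in a single inequality.

Write $\hat\mu(K)=\int e^{iK\cdot\theta}d\mu$, and let $\rho$ be arc distance on $\mathbb T$.

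**Theorem 3 (coupling).** Let $N_1,\dots,N_d\ge2$ be integers. Let $\mu,\nu$ be probability measures on $\mathbb T^d$ with $\hat\mu(K)=\hat\nu(K)$ whenever $|K_a|<N_a$ for all $a$.

**(a)** There is a coupling $(\Theta,\Phi)$ of $\mu,\nu$ with $\mathbb E|e^{i\Theta_a}-e^{i\Phi_a}|^2\le4\sin^2\frac{\pi}{2N_a}$ for all $a$.

**(b)** There is a coupling with $\mathbb E\,\rho(\Theta_a,\Phi_a)^2\le\pi^2/N_a^2$ for all $a$.

Both bounds are attained. Take $\mu$ uniform on the grid $G=\prod_a(2\pi/N_a)\mathbb Z$, and let $\nu$ be its translate by $(\pi/N_a)_a$. Then every coupling has $\rho(\Theta_a,\Phi_a)\ge\pi/N_a$.

**Corollary 4 (exact multivariate Jackson constant).** Let $1\le r\le2$ and $\rho_r(\theta,\phi)=(\sum_a\rho(\theta_a,\phi_a)^r)^{1/r}$. Let $\omega$ be continuous, concave and nondecreasing, with $\omega(0)=0$. Then
$$\sup_f\inf_P\|f-P\|_\infty=\frac12\,\omega\Big(\pi\Big(\sum_aN_a^{-r}\Big)^{1/r}\Big).$$
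Here $f$ ranges over real functions with $|f(\theta)-f(\phi)|\le\omega(\rho_r(\theta,\phi))$, and $P$ over real trigonometric polynomials of degree less than $N_a$ in each $\theta_a$.

For $d=1$ this is the theorem of Favard, Akhiezer–Krein and Korneichuk [5].

Our last result completes the third application in [1]. Let $Y_1,\dots,Y_n$ be i.i.d. from an unknown distribution $p$ on $[0,1]$. We observe independent $X_i\sim\mathrm{Binomial}(t,Y_i)$. Let $\hat p$ be any measurable maximum likelihood estimator over all distributions on $[0,1]$.

Vinayak, Kong, Valiant and Kakade [8] proved $W_1$ error $O(1/t)$ for $t=O(\log n)$. They proved error $O(1/\sqrt{t\log n})$ for $\log n\lesssim t\lesssim n^{2/9-\delta}$. In [1] this range is extended to $n^{1/4-\delta}$, and to $n^{1-\delta}$ assuming two conjectures from [8]. We remove every restriction on $t$, without using those conjectures.

**Theorem 5.** For all $t\ge1$ and $n\ge2$,
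$$\sup_p\mathbb E\,W_1(p,\hat p)\le C\Big(\frac1t+\frac1{\sqrt{t\log n}}+\frac1{\sqrt n}\Big).$$
Every estimator has worst-case risk at least $c$ times the bracket.

## 2. The coupling

The construction is borrowed from the "pretty good measurement" of quantum information [9]. Step 3 adapts the variational approach to Lieb's concavity theorem [10]. The proof uses only linear algebra.

### Proof of Theorem 3(a)

Let $J=\prod_a\{1,\dots,N_a-1\}$. For $j\in J$ define the Fejér–Korovkin weights
$$c_j=\prod_a\sqrt{2/N_a}\,\sin(\pi j_a/N_a)>0,$$
and set $c_j=0$ outside $J$. Let $e_a$ be the $a$-th unit vector. For $j\in J$ we have $c_{j-e_a}+c_{j+e_a}=2\cos(\pi/N_a)c_j$. The weights therefore satisfy
$$\sum_jc_j^2=1,\qquad\sum_jc_jc_{j+e_a}=\cos\frac\pi{N_a}.\tag{1}$$

Let $v(\theta)=(c_je^{ij\cdot\theta})_{j\in J}$, a unit column vector. Define
$$S=\int vv^*\,d\mu,\qquad M_a=\int e^{i\theta_a}vv^*\,d\mu .$$
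The entries of these matrices are
$$S_{jl}=c_jc_l\,\hat\mu(j-l),\qquad (M_a)_{jl}=c_jc_l\,\hat\mu(j-l+e_a).\tag{2}$$
Since $|j_b-l_b|\le N_b-2$ for every $b$, both matrices are unchanged when $\mu$ is replaced by $\nu$.

We may assume $S$ is invertible. Indeed, replacing $\mu,\nu$ by $(1-\delta)\mu+\delta m$ and $(1-\delta)\nu+\delta m$ preserves the hypothesis and gives $S\succeq\delta\operatorname{diag}(c_j^2)$. A weak subsequential limit of the resulting couplings as $\delta\to0$ then proves the general case.

**Step 1: the coupling.** Define
$$\zeta(d\theta,d\phi)=\big|v(\theta)^*S^{-1/2}v(\phi)\big|^2\,\mu(d\theta)\,\nu(d\phi).$$
For each $\theta$,
$$\int\big|v(\theta)^*S^{-1/2}v(\phi)\big|^2\,\nu(d\phi)=v(\theta)^*S^{-1/2}SS^{-1/2}v(\theta)=1 .$$
The same holds with the roles reversed. So $\zeta$ is a coupling of $\mu$ and $\nu$.

**Step 2: its cost.** Fix $a$, and write $M=M_a$ and $e=e_a$. Let $s_u>0$ be the eigenvalues of $S$. A tilde denotes entries in an orthonormal eigenbasis of $S$. Then
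$$F:=\int e^{i(\theta_a-\phi_a)}d\zeta=\operatorname{tr}\big(MS^{-1/2}M^*S^{-1/2}\big)=\sum_{u,w}\frac{|\tilde M_{uw}|^2}{\sqrt{s_us_w}}.$$
The cost in coordinate $a$ is $2-2F$. It therefore suffices to prove $F\ge\cos(\pi/N_a)$.

**Step 3: a bound independent of $\mu$.** Let $\alpha,\beta>0$, and let $Z$ be any $J\times J$ matrix. Applying $|x|^2/h\ge2\operatorname{Re}(\bar zx)-h|z|^2$ to each entry gives
$$\sum_{u,w}\frac{|\tilde M_{uw}|^2}{\alpha s_u+\beta s_w}\ge2\operatorname{Re}\operatorname{tr}(Z^*M)-\alpha\operatorname{tr}(SZZ^*)-\beta\operatorname{tr}(SZ^*Z).\tag{3}$$

The right side does not depend on the basis. In the original basis, let $Z$ have real entries $Z_{j,j+e}=z_j$ when $j,j+e\in J$, and zeros elsewhere. Then $ZZ^*$ and $Z^*Z$ are diagonal. By (2), $S_{jj}=c_j^2$ and $M_{j,j+e}=c_jc_{j+e}$, whatever $\mu$ is. So the right side of (3) equals
$$\sum_{j:\ j,j+e\in J}\Big(2z_jc_jc_{j+e}-z_j^2(\alpha c_j^2+\beta c_{j+e}^2)\Big).$$
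Optimizing each $z_j$ yields
$$\sum_{u,w}\frac{|\tilde M_{uw}|^2}{\alpha s_u+\beta s_w}\ge\sum_{j:\ j,j+e\in J}\frac{c_j^2c_{j+e}^2}{\alpha c_j^2+\beta c_{j+e}^2}.$$

Set $\alpha=\cos^2\psi$ and $\beta=\sin^2\psi$, and integrate using
$$\frac2\pi\int_0^{\pi/2}\frac{d\psi}{x\cos^2\psi+y\sin^2\psi}=\frac1{\sqrt{xy}}\qquad(x,y>0).$$
This gives $F\ge\sum_jc_jc_{j+e}=\cos(\pi/N_a)$, by (1). The coupling $\zeta$ does not depend on $a$, so all $d$ bounds hold together. ∎

### Proof of Theorem 3(b)

Let $R\ge2$ be an integer. Let $\mu_R$ be the law of $(\Theta+2\pi U)/R$, where $\Theta\sim\mu$ and $U$ is independent and uniform on $\{0,\dots,R-1\}^d$. Then $\hat\mu_R(K)=\hat\mu(K/R)$ for $K\in R\mathbb Z^d$, and $\hat\mu_R(K)=0$ otherwise. Define $\nu_R$ in the same way.

Part (a) applies to $\mu_R,\nu_R$ with parameters $RN_a$. Multiplying the coupled points by $R$ gives a coupling of $\mu$ and $\nu$. An arc distance $u\in[0,\pi]$ becomes at most
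$$\min\{\pi,Ru\}\le\frac{\pi\sin(u/2)}{\sin(\pi/2R)}.$$
This inequality follows from concavity of sine for $u\le\pi/R$, and from monotonicity for $u\ge\pi/R$. Hence
$$\mathbb E\,\rho(\Theta_a,\Phi_a)^2\le\frac{\pi^2\sin^2(\pi/(2RN_a))}{\sin^2(\pi/2R)}\longrightarrow\frac{\pi^2}{N_a^2}\qquad(R\to\infty).$$
A weak subsequential limit is the required coupling. ∎

### Proof of Corollary 4

By the Hahn–Banach theorem, $\inf_P\|f-P\|_\infty=\int f\,d\tau$ for some signed measure $\tau$ of norm at most $1$ that annihilates every $P$. Since $\tau$ annihilates constants, $\tau=b(\mu-\nu)$ with $0\le b\le\frac12$ and $\mu,\nu$ as in Theorem 3. Part (b) and Jensen's inequality give
$$\int f\,d\tau\le\tfrac12\,\omega\big(\mathbb E\rho_r(\Theta,\Phi)\big),\qquad \mathbb E\rho_r(\Theta,\Phi)\le\Big(\sum_a(\pi/N_a)^r\Big)^{1/r}.$$

Conversely, $f(\theta)=\omega(\rho_r(\theta,G))$ is admissible because $\omega$ is subadditive. For the two grid measures, every $P$ satisfies $2\|f-P\|_\infty\ge\int f\,d(\nu-\mu)$. This gives the matching lower bound. ∎

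## 3. Upper bounds with noise

Write $\cos\theta=(\cos\theta_a)_a$. Lift $p$ to the law $\mu$ of $(\pm\arccos x_a)_a$, where $x\sim p$ and the signs are independent and uniform. Lift $q$ to $\nu$ in the same way. Then $\hat\mu(K)-\hat\nu(K)=\Delta_K$. Also,
$$|\cos\theta-\cos\phi|^2\le\sum_a|e^{i\theta_a}-e^{i\phi_a}|^2.\tag{4}$$

Let $f$ be $1$-Lipschitz on the cube. Put $g(\theta)=f(\cos\theta)$ and $g_K=\int ge^{-iK\cdot\theta}dm$. Almost everywhere,
$$|\nabla g|^2=\sum_a\sin^2\theta_a\,(\partial_af)^2\le\max_a\sin^2\theta_a .$$
Parseval's identity gives $\sum_K|K|^2|g_K|^2\le A_d^2/2$, which sharpens the decay lemma of [1] when $d\ge2$. By Cauchy–Schwarz, whenever all $|\lambda_K|\le1$,
$$\Big|\sum_{K\in\Lambda}\lambda_Kg_K\Delta_K\Big|\le A_d\Gamma.\tag{5}$$

### Proof of Theorem 1(a) and (b)

**Bounds with leading term $\varepsilon$.** Let $\eta(\theta)=\sum_{K\in\Lambda}\Delta_Ke^{-iK\cdot\theta}$. This function is real, has mean zero, and has $L^2(m)$ norm $D$. Its positive and negative parts $\eta_\pm$ thus have a common mass $b\le D/2$.

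The measures $\mu+\eta_-m$ and $\nu+\eta_+m$ have mass $1+b$ and equal Fourier coefficients on $\Lambda$. Normalize them, apply Theorem 3(a) with all $N_a=k+1$, and push forward by $\cos$. Let $\alpha,\beta$ be the images of $\eta_-m,\eta_+m$. By (4), we obtain a coupling $\zeta$ of $p+\alpha$ and $q+\beta$, of mass $1+b$, with
$$\int|x-y|^2d\zeta\le(1+b)\varepsilon^2 .$$
By Cauchy–Schwarz and (5),
$$\int f\,d(p-q)=\int(f(x)-f(y))\,d\zeta+\int g\eta\,dm\le(1+b)\varepsilon+A_d\Gamma .$$
Kantorovich–Rubinstein duality gives $W_1\le(1+D/2)\varepsilon+A_d\Gamma$. Since $D\le k\sqrt{2d}\,\Gamma$, this is at most $\varepsilon+(A_d+\pi d/\sqrt2)\Gamma\le\varepsilon+4d\Gamma$.

For $W_2$, let $\varphi=dp/d(p+\alpha)$ and $\psi=dq/d(q+\beta)$, both with values in $[0,1]$. The measure $\varphi(x)\psi(y)\,\zeta(dx,dy)$ has marginals dominated by $p$ and $q$. Its mass is at least
$$\int(\varphi(x)+\psi(y)-1)\,d\zeta=1-b .$$
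Couple the remaining mass arbitrarily, at cost at most $4d$ per unit. Since $\varepsilon^2\le2d$,
$$W_2^2\le(1+b)\varepsilon^2+4db\le\varepsilon^2+3dD .$$

**Bounds with leading term $2\varepsilon$.** Here we use standard smoothing. With all $N_a=k+1$, let $\kappa(\theta)=|\sum_jc_je^{ij\cdot\theta}|^2$. By (1), $\kappa$ is a probability density with $\int\cos\theta_a\,\kappa\,dm=\cos\frac\pi{k+1}$. Its spectrum lies in $\Lambda\cup\{0\}$.

Let $p',q'$ be the images of $\mu*\kappa,\nu*\kappa$ under $\cos$. By (4), $W_2(p,p')\le\varepsilon$ and $W_2(q,q')\le\varepsilon$. By (5) with $\lambda_K=\hat\kappa(K)$, we have $W_1(p',q')\le A_d\Gamma$. Finally, $W_2^2\le2\sqrt d\,W_1$ on the cube. The triangle inequality gives the two remaining bounds. ∎

### Proof of the upper bound in Theorem 2

We use the following classical result (see [4, Chapter 7] or [5]).

**Favard–Akhiezer–Krein theorem.** Let $g$ be $1$-Lipschitz on $\mathbb T$, and let $N\ge1$. Put $\lambda_0=1$, and $\lambda_j=\frac{j\pi}{2N}\cot\frac{j\pi}{2N}\in(0,1)$ for $0<|j|<N$. Then
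$$\Big\|g-\sum_{|j|<N}\lambda_jg_je^{ij\theta}\Big\|_\infty\le\frac\pi{2N}.\tag{6}$$

Apply this to $g=f\circ\cos$ with $N=k+1$, and integrate against $\mu-\nu$. The remainder contributes at most $\pi/(k+1)$. By (5), the polynomial contributes at most $A_1\Gamma=\Gamma$. ∎

## 4. Sharpness

By enlarging $C$, we may assume that $k$ is large.

### Proof of Theorem 1(c)

Let $l=\lceil\sqrt k\rceil$, $L=k+1+2l$, and $w(\theta)=\sin^{2l}\theta\big/\int\sin^{2l}dm$. From $\int\sin^{2l}dm=\binom{2l}{l}4^{-l}$ we get
$$w(\theta)\le(2l+1)\sin^{2l}\theta,\qquad\int w\sin^2\theta\,dm=1-\frac1{2l+2}.\tag{7}$$

With $\theta_j=j\pi/L$ for $0\le j<2L$, define
$$p_0=\frac1L\sum_{j\text{ even}}w(\theta_j)\,\delta_{\cos\theta_j},\qquad q_0=\frac1L\sum_{j\text{ odd}}w(\theta_j)\,\delta_{\cos\theta_j}.$$
Averaging over $L$ equally spaced points integrates trigonometric polynomials of degree less than $L$ exactly. Hence $p_0,q_0$ are probability measures with the same first $k$ moments.

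For even $j$, the distance from $\cos\theta_j$ to $\operatorname{supp}q_0$ is at least
$$\min_\pm\big|\cos\theta_j-\cos(\theta_j\pm\tfrac\pi L)\big|\ge2\sin\frac\pi{2L}\Big(\sin^2\theta_j-\frac\pi{2L}\Big).$$
Using exactness again, together with (7),
$$\int\operatorname{dist}(x,\operatorname{supp}q_0)\,dp_0\ge2\sin\frac\pi{2L}\Big(1-\frac1{2l+2}-\frac\pi{2L}\Big)\ge(1-Ck^{-1/2})\frac\pi{k+1}.$$

Now take $p=p_0^{\otimes d}$ and $q=q_0^{\otimes d}$. All $\Delta_K$ with $K\in\Lambda$ vanish. Testing against the $1$-Lipschitz function $d^{-1/2}\sum_a\operatorname{dist}(x_a,\operatorname{supp}q_0)$ proves the claim. ∎

### Proof of Theorem 1(d)

Take $f(x)=\min_a|x_a|$ and $g=f\circ\cos$. Then $|\nabla g|^2=\max_a\sin^2\theta_a$ almost everywhere. The coefficients $g_K$ are real and invariant under sign changes of the $K_a$. For fixed $k_0$, put
$$u=\sum_{\|K\|_\infty\le k_0}|K|^2g_Ke^{iK\cdot\theta},\qquad V^2=\sum_{\|K\|_\infty\le k_0}|K|^2g_K^2 .$$

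Choose $s>0$ with $1+su\ge0$. Let $p,q$ be the images of $(1+su)m$ and $m$ under $\cos$. For every $k\ge k_0$ we have $\Gamma=sV/\sqrt2$, while $W_1\ge\int f\,d(p-q)=sV^2$. Letting $k\to\infty$ gives $A\ge\sqrt2\,V$. As $k_0\to\infty$, the right side tends to $A_d$. ∎

### Proof of the lower bound in Theorem 2

Let $p_1,q_1$ have densities $(1\pm x)/(\pi\sqrt{1-x^2})$. For this pair, $\Delta_1=1$ and $\Delta_j=0$ for $j\ge2$. Thus
$$p=(1-\gamma)p_0+\gamma p_1,\qquad q=(1-\gamma)q_0+\gamma q_1$$
have $\Gamma=\gamma$.

Let $H_i$ be the difference of the distribution functions of $p_i$ and $q_i$. Then $|H_1|=\frac2\pi\sqrt{1-x^2}\le1$ and $\int|H_1|=1$.

Put $b=k^{-1/8}$. By (7), each of $p_0,q_0$ has mass at most $\tau=(2l+1)e^{-k^{1/4}}=O(k^{-2})$ outside $[-b,b]$. So $|H_0|\le\tau$ there. Apply the reverse triangle inequality separately inside and outside $[-b,b]$:
$$W_1(p,q)=\int|(1-\gamma)H_0+\gamma H_1|\ge(1-\gamma)W_1(p_0,q_0)+\gamma(1-4b)-4\tau .$$
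The claim follows from $(1-Ck^{-1/2})\frac\pi{k+1}\le W_1(p_0,q_0)\le\frac\pi{k+1}$. ∎

## 5. Populations of parameters

Let $B_j(y)=\binom tjy^j(1-y)^{t-j}$. We regard probability vectors indexed by $0\le j\le t$ as measures on the points $j/t$. Put
$$u_j=\int B_j\,dp,\qquad \hat u_j=\int B_j\,d\hat p,\qquad h_j=\frac{\#\{i:X_i=j\}}n .$$
By the definition of $\hat p$, we have $\mathrm{KL}(h\|\hat u)\le\mathrm{KL}(h\|u)$.

The key step is that first-order optimality of $\hat p$ gives a transport bound with no dependence on $t$.

**Lemma 6.** $\mathbb E\,W_1(u,\hat u)\le2/\sqrt n$.

*Proof.* Put $r_j=h_j/\hat u_j$, with $r_j=0$ when $h_j=0$. Differentiate the log-likelihood along $(1-s)\hat p+s\delta_y$ at $s=0$. This gives the standard condition $\sum_jr_jB_j(y)\le1$ for all $y$. The left side has $\hat p$-integral $1$. So $Q_y=(r_jB_j(y))_j$ is a probability vector for $\hat p$-almost every $y$. Moreover,
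$$\int Q_y\,d\hat p=h,\qquad\int\mathrm{KL}(Q_y\|B(y))\,d\hat p=\sum_jh_j\log r_j=\mathrm{KL}(h\|\hat u).$$

Let $f$ be $1$-Lipschitz and $X\sim\mathrm{Binomial}(t,y)$. Then $f(X/t)$ is a function of $t$ independent bits, and each bit changes it by at most $1/t$. The bounded differences inequality gives $\log\mathbb Ee^{\lambda(f-\mathbb Ef)}\le\lambda^2/(8t)$. The Gibbs variational principle then gives Marton's transport bound
$$\int f\,d(Q_y-B(y))\le\inf_{\lambda>0}\Big(\frac{\mathrm{KL}(Q_y\|B(y))}\lambda+\frac\lambda{8t}\Big)=\sqrt{\frac{\mathrm{KL}(Q_y\|B(y))}{2t}} .$$

Integrating in $y$ and using Jensen's inequality,
$$W_1(h,\hat u)^2\le\frac{\mathrm{KL}(h\|\hat u)}{2t}\le\frac{\mathrm{KL}(h\|u)}{2t}\le\frac1{2t}\sum_{u_j>0}\frac{(h_j-u_j)^2}{u_j}.$$
The last sum has mean at most $t/n$, so $\mathbb EW_1(h,\hat u)\le1/\sqrt{2n}$.

Each value of the empirical distribution function has variance at most $1/(4n)$. Hence $\mathbb EW_1(h,u)\le1/(2\sqrt n)$, and the lemma follows. ∎

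We also need some polynomial rate in total variation. The exponent does not matter.

**Lemma 7.** If $t\le n$, then $\mathbb E\|u-\hat u\|_1\le Cn^{-1/32}$.

*Proof.* Let $\xi_j=(h_j-u_j)/\sqrt{u_j}$, with $\xi_j=0$ when $u_j=0$. The multinomial covariance formula gives $\mathbb E\xi\xi^T\preceq I/n$ and $\mathbb E\|\xi\|_2^2\le t/n\le1$.

From $\sum_jh_j\log(\hat u_j/u_j)\ge0$ and $\log x\le2(\sqrt x-1)$, we get $\sum_jh_j\sqrt{\hat u_j/u_j}\ge1$. Therefore
$$\tfrac12\|\sqrt{\hat u}-\sqrt u\|_2^2=1-\sum_j\sqrt{u_j\hat u_j}\le\langle\xi,\sqrt{\hat u}\rangle.\tag{8}$$

Let $\mathcal I=\{j:\min(j,t-j)\ge\sqrt n\}$, which may be empty. Split $\mathcal I$ into consecutive blocks of length $\ell=\lceil n^{1/8}\rceil$, the last possibly shorter. Make every other index its own block. Let $\Pi$ be the orthogonal projection that averages over blocks. Its rank is at most $Cn^{7/8}$.

For $j\in\mathcal I$, Stirling's bounds give
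$$B_j(y)\le B_j(j/t)\le\sqrt{\frac t{2\pi j(t-j)}}\le n^{-1/4}.$$
The sequence $B_j(y)$ is unimodal in $j$, so its total variation along $\mathcal I$ is at most $2n^{-1/4}$. The same holds for the mixture $\hat u$. Hence
$$\|\sqrt{\hat u}-\sqrt{\Pi\hat u}\|_2^2\le\|\hat u-\Pi\hat u\|_1\le2\ell n^{-1/4}\le4n^{-1/8}.$$

The vector $\sqrt{\Pi\hat u}$ is a unit vector in the range of $\Pi$. So the right side of (8) is at most $\|\Pi\xi\|_2+2n^{-1/16}\|\xi\|_2$, which has mean at most $Cn^{-1/16}$. Conclude using $\|u-\hat u\|_1\le2\|\sqrt u-\sqrt{\hat u}\|_2$ and Jensen's inequality. ∎

From now on, $\|\cdot\|$ is the supremum norm on $[0,1]$.

**Lemma 8.** If $P=\sum_jb_jB_j$ has degree at most $k\le t$, then $\max_j|b_j|\le\sqrt2\,e^{21k^2/t}\|P\|$.

*Proof.* The case $k=0$ is trivial, and $b_0=P(0)$, $b_t=P(1)$. So assume $k\ge1$ and fix $0<j<t$. Put $y=j/t$ and $\sigma^2=y(1-y)$, and write $P(y+w)=\sum_{s\le k}\alpha_sw^s$. Let $e_s$ denote the elementary symmetric polynomials, and define
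$$\tilde P(x)=\sum_{s\le k}\alpha_s\binom ts^{-1}e_s(x_1-y,\dots,x_t-y).$$
If the $x_i$ are i.i.d. Bernoulli$(y')$, then $\mathbb E\tilde P(x)=P(y')$. Since $\tilde P$ is symmetric and the $B_j$ form a basis, $b_j=\tilde P(x)$ for any $x\in\{0,1\}^t$ with $j$ ones.

For such $x$, we have $\sum_i(x_i-y)=0$ and $\sum_i(x_i-y)^2=t\sigma^2$. Using $|1+z|^2\le e^{2\operatorname{Re}z+|z|^2}$, we get for complex $z$
$$\Big|\prod_i\big(1+z(x_i-y)\big)\Big|\le e^{t\sigma^2|z|^2/2}.$$
For $s\ge1$, Cauchy's estimate on the circle $|z|^2=s/(t\sigma^2)$ gives $|e_s|\le(et\sigma^2/s)^{s/2}$.

To bound $\alpha_s$, let $w$ be complex. Put $x_0=2y-1$ and write $x_0+2w=\cos(\theta+i\beta)$. Expanding gives
$$4|w|^2=(\cos\theta-x_0\cosh\beta)^2+(1-x_0^2)\sinh^2\beta\ge4\sigma^2\beta^2 .$$
By the maximum principle, a trigonometric polynomial of degree $k$ is bounded at $\theta+i\beta$ by $e^{k|\beta|}$ times its supremum on the real line. Thus $|P(y+w)|\le e^{k|w|/\sigma}\|P\|$. Cauchy's estimate on $|w|=s\sigma/k$ gives $|\alpha_s|\le(ek/(s\sigma))^s\|P\|$.

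Combine these bounds with $\binom ts\ge(t/s)^s$, and put $A=e^3k^2/t$. Then
$$\frac{|b_j|}{\|P\|}\le1+\sum_{s\ge1}\Big(\frac As\Big)^{s/2}\le\sum_{s\ge0}2^{-s/2}\sqrt{\frac{(2A)^s}{s!}}\le\sqrt2\,e^{A},$$
where the last step is Cauchy–Schwarz. Finally, $e^3<21$. ∎

### Proof of Theorem 5

**Upper bound.** Let $f$ be $1$-Lipschitz. Its Bernstein polynomial $f_t=\sum_jf(j/t)B_j$ is $1$-Lipschitz, and
$$\int f_t\,d(p-\hat p)=\int f\,d(u-\hat u)\le W_1(u,\hat u).$$
The remainder $R=f-f_t$ is $2$-Lipschitz, and the binomial variance gives $\|R\|\le1/(2\sqrt t)$. Thus $W_1(p,\hat p)\le W_1(u,\hat u)+1/\sqrt t$. With Lemma 6, this settles the case $t\ge n$.

Now let $t<n$ and $0\le k\le t$. Let $P$ be a best uniform approximation of $R$ of degree at most $k$. Applying (6) to the even function $R((1+\cos\theta)/2)$ gives $\|R-P\|\le\pi/(2(k+1))$. Comparison with the zero polynomial gives $\|P\|\le2\|R\|\le1/\sqrt t$. Write $f=f_t+(R-P)+P$ and apply Lemma 8 to $P$. Taking the supremum over $f$,
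$$W_1(p,\hat p)\le W_1(u,\hat u)+\frac\pi{k+1}+\sqrt{\frac2t}\;e^{21k^2/t}\,\|u-\hat u\|_1 .$$

Choose $k=\big\lfloor\min\{t,\sqrt{t\log n/1344}\}\big\rfloor$, so that $e^{21k^2/t}\le n^{1/64}$. Lemmas 6 and 7 give
$$\mathbb EW_1(p,\hat p)\le\frac2{\sqrt n}+\frac\pi t+\frac C{\sqrt{t\log n}}+\frac{Cn^{-1/64}}{\sqrt t}.$$
The last term is at most $C/\sqrt{t\log n}$.

**Lower bound.** This is the standard moment matching argument (compare [8]), included for completeness. Let $k=\min\{t,\lceil\log n\rceil\}$ and $a=e^{-3/2}\sqrt{k/t}$. Apply Theorem 1(c) with degree $k$ plus a large absolute constant. This gives two measures on $[-1,1]$ with the same first $k$ moments and $W_1\ge c/k$. Map them by $x\mapsto(1+ax)/2$. The images are at distance at least $c/\sqrt{kt}$.

Encode the $t$ tosses of one coin as $\omega\in\{\pm1\}^t$. Given $x$, their density relative to fair tosses is $\prod_i(1+ax\omega_i)$. By Parseval's identity on $\{\pm1\}^t$, the squared $L^1$ distance between the two mixture laws is at most
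$$4\sum_{s=k+1}^t\binom tsa^{2s}\le4\sum_{s>k}e^{-2s}\le e^{-2k}.$$
This distance is zero if $k=t$, and otherwise $k\ge\log n$. In both cases, the laws of all $n$ coins have total variation distance at most $\frac12$. Le Cam's two-point bound gives risk at least
$$\frac c{\sqrt{kt}}\ge c'\max\Big\{\frac1t,\frac1{\sqrt{t\log n}}\Big\}.$$

The same two-point bound, applied to the distributions on $\{0,1\}$ with mass $\frac12\pm\frac1{8\sqrt n}$ at $1$, gives risk at least $c/\sqrt n$. ∎
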